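\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}

\title{A short proof that $\Z_2^3\times\Z_p$ is a ternary CI-group\\ exactly when $p\ne3,7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobson and Spiga, completing work of Dobson, proved that $\Z_2^3\times\Z_p$ is a CI-group with respect to color ternary relational structures if and only if the prime $p$ is neither $3$ nor $7$. Their proof uses the classification of finite simple groups and a computer calculation. We give a short, self-contained proof for all primes, using only Sylow theory and linear algebra. The main observation is that a Cayley ternary structure is determined by its restriction to a subgroup of index two together with one more point.
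\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite abelian group. A \emph{Cayley structure} on $H$ is a map $X$ from $H^3$ to a set of colors such that $X(a+h,b+h,c+h)=X(a,b,c)$ for all $a,b,c,h\in H$. This is a Cayley color ternary relational structure in the sense of \cite{DS}, with one extra color for the triples that lie in no relation. An \emph{uncolored} Cayley structure is a translation-invariant subset of $H^3$, identified with its indicator function. An \emph{isomorphism} $X\to Y$ is a permutation $\phi$ of $H$ with $Y(\phi\x)=X(\x)$ for all $\x\in H^3$. We call $H$ a \emph{ternary CI-group} if any two isomorphic Cayley structures on $H$ are isomorphic by an element of $\Aut(H)$.

\begin{theorem}[Dobson and Spiga {\cite[Theorem A]{DS}}]\label{main}
Let $p$ be a prime. Then $\Z_2^3\times\Z_p$ is a ternary CI-group if and only if $p\notin\{3,7\}$.
\end{theorem}

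\subsection*{Previous work}
The known proof has four parts.
\begin{itemize}
\item The case $p\ge11$ is a separate fifteen-page paper of Dobson \cite{D10}.
\item For $p=5$, Dobson and Spiga reduce to the arguments of \cite{D10} by a case analysis of block systems. This uses Li's classification of primitive groups with a regular abelian subgroup \cite{Li}, and hence the classification of finite simple groups.
\item The case $p=2$ is checked by computer.
\item For $p=3,7$, counterexamples come from a general construction \cite[Theorem 5]{DS}.
\end{itemize}
I know of no other proof. The later proofs in \cite{Mo,So,SM} concern digraphs, for which the CI-property is weaker. Recently Dobson, Morris, Muzychuk and Spiga \cite{DMMS} gave a block-system reduction for a class of groups containing ours. It uses the classification of $2$-transitive groups.

\subsection*{What is new}
We prove all of Theorem~\ref{main} from first principles, with no computer, no classification theorem and no result from the papers above. The main new tool is Lemma~\ref{half}, by which it is enough to make an isomorphism affine on half of the group and one more point. For $p=2$ the pigeonhole principle provides such a half. For odd $p$ it comes from the kernel of a homomorphism from $\Z_2^3$ to a cyclic group. The case analysis for $p=5$ is replaced by a Sylow argument at the prime $7$.

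Our counterexamples (Proposition~\ref{negative}) also prove \cite[Theorem 5]{DS} under weaker hypotheses. Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, shows that $\Z_p$ cannot be replaced by a product of two nontrivial cyclic groups of odd order.

Several ideas are borrowed. Conjugating regular subgroups by Sylow's theorem is the method of Babai \cite{Ba}, used for $p\ge 11$ in \cite{D10}. The map $\gamma$ and the two kinds of triples in Section~\ref{sec:neg} are adapted from \cite{DS}. Lemma~\ref{triangular} is a form of Kaloujnine's classical description of the Sylow subgroups of symmetric groups. Restricting an automorphism to a union of blocks, as in Lemma~\ref{cut}, is a ternary version of a device of Dobson \cite[Lemma 2]{D95}.

\section{The counterexamples}\label{sec:neg}

Since $|\Aut(\Z_2^3)|=168$, the following result settles $p=3$ and $p=7$.

\begin{proposition}\label{negative}
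Let $V$ be a finite abelian group with an automorphism $\alpha$ of odd prime order $p$, where $p\nmid|V|$. Then $V\times\Z_p$ is not a ternary CI-group, even for uncolored structures.
\end{proposition}

\begin{proof}
With $a,b$ ranging over $V$ and $i$ over $\Z_p$, define translation-invariant sets
\begin{align*}
R_0&=\bigl\{\bigl((a,i),\ (a+b,i),\ (a+\alpha b,i)\bigr)\bigr\},\\
R_\pm&=\bigl\{\bigl((a+b,i),\ (a+\alpha^{\pm1}b,i+1),\ (a+\alpha^{\pm2}b,i+2)\bigr)\bigr\}.
\end{align*}
The permutation $\gamma(v,i)=(\alpha^iv,i)$ preserves $R_0$. It maps $R_-$ onto $R_+$, because
\[
\gamma(a+\alpha^{-j}b,\ i+j)=(\alpha^ib+\alpha^j\alpha^ia,\ i+j).
\]
So $R_0\cup R_-$ and $R_0\cup R_+$ are isomorphic.

Suppose that a group automorphism maps the first onto the second. As $p\nmid|V|$, it has the form $(v,i)\mapsto(\beta v,ki)$. The last coordinates show that it maps $R_0$ onto $R_0$ and $R_-$ onto $R_+$, and that $k=1$. Preserving $R_0$ forces $\beta\alpha=\alpha\beta$. But then the automorphism preserves $R_-$, so $R_-=R_+$.

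In a triple of $R_\pm$, the consecutive differences of the $V$-coordinates are $d$ and $\alpha^{\pm1}d$, where $d=\alpha^{\pm1}b-b$. Hence, for every $b$, the element $d=\alpha b-b$ is fixed by $\alpha^2$, and so by $\alpha$. Then $b=\alpha^pb=b+pd$, so $d=0$. Thus $\alpha=1$, a contradiction.
\end{proof}

In \cite[Theorem 5]{DS}, $\alpha$ is assumed to fix only $0$, which implies $p\nmid|V|$, and the uncolored conclusion needs a further hypothesis.

\section{Two lemmas and the case $p=2$}

An \emph{affine permutation} of $H$ is a group automorphism followed by a translation. From now on $\phi\colon X\to Y$ is an isomorphism of Cayley structures on $H$, and $G=\Aut(X)$. Since translations preserve $Y$, it suffices to find an affine isomorphism $X\to Y$. We may modify $\phi$ in two ways.

\begin{itemize}
\item \emph{Change of coordinates.} Compose $\phi$ on either side with affine permutations, and replace $X$ and $Y$ by the corresponding images, which are again Cayley structures.
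\item \emph{Sylow adjustment in $K\le G$.} Let $r$ be a prime, and suppose that $P$ and $\phi^{-1}P'\phi$ are $r$-subgroups of $K$. Replace $\phi$ by $\phi k$, with $k\in K$ chosen by Sylow's theorem, so that these two subgroups generate an $r$-group.
\end{itemize}

\begin{lemma}\label{half}
Let $L$ be a coset of a subgroup of index $2$ in $H$, and let $c\in H\setminus L$. If an isomorphism $\phi\colon X\to Y$ agrees with an affine permutation $\alpha$ on $L\cup\{c\}$, then $\alpha$ is an isomorphism $X\to Y$.
\end{lemma}

\begin{proof}
Every triple $\x$ has a translate $\x'$ with all entries in $L\cup\{c\}$. Indeed, if its entries lie in one coset, translate them into $L$. Otherwise one entry is alone in its coset, and we translate that entry to $c$. Since $\alpha\x'$ is a translate of $\alpha\x$,
\[
X(\x)=X(\x')=Y(\phi\x')=Y(\alpha\x')=Y(\alpha\x).\qedhere
\]
\end{proof}

\begin{lemma}\label{triangular}
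Let $A$ be the group of translations of $\F_2^d$, and let $\sigma$ be a permutation of $\F_2^d$ such that $\langle A,\sigma^{-1}A\sigma\rangle$ is a $2$-group. After composing $\sigma$ on both sides with affine permutations, we have
\[
\sigma(x)_i=x_i+f_i(x_1,\dots,x_{i-1})\qquad(1\le i\le d)
\]
for some functions $f_i$. If $d\ge3$, we may take $f_1=f_2=0$ and $f_3=\eps x_1x_2$ with $\eps\in\F_2$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a central involution of the $2$-group. Both $\zeta$ and $\sigma\zeta\sigma^{-1}$ commute with all translations, so they are translations. After linear changes on the two sides, both add $1$ to the last coordinate. Then $\sigma(y,x_d)=(\bar\sigma(y),x_d+f_d(y))$, where $\bar\sigma$ satisfies the hypothesis on $\F_2^{d-1}$. The first claim follows by induction.

The functions $f_1$, $f_2$ and $f_3+\eps x_1x_2$, for a suitable $\eps$, have degree at most $1$. One more affine permutation on the left removes them.
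\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $p=2$]
By a Sylow adjustment in $G$ and Lemma~\ref{triangular}, we may assume that
\[
\phi(u,z,t)=\bigl(u,\ z+\eps u_1u_2,\ t+g(u)z+h(u)\bigr)\qquad(u\in\F_2^2,\ z,t\in\F_2)
\]
for some $g,h\colon\F_2^2\to\F_2$. Choose distinct $a,b,c\in\F_2^2$ with $g(a)=g(b)$. These points are affinely independent, so there are affine functions $\ell$ and $m$ that agree on them with $\eps u_1u_2$ and $h$, respectively. The affine permutation
\[
(u,z,t)\mapsto\bigl(u,\ z+\ell(u),\ t+g(a)z+m(u)\bigr)
\]
agrees with $\phi$ on $\{a,b\}\times\F_2\times\F_2$ and at $(c,0,0)$. Apply Lemma~\ref{half}.
\end{proof}

\section{The case $p=5$ or $p\ge11$}

Let $V=\F_2^3$ and $H=V\times\F_p$. Call the sets $\{v\}\times\F_p$ \emph{columns} and the sets $V\times\{t\}$ \emph{rows}. For $a\in V$, $q\colon V\to\F_p$ and $h\colon V\to\F_p^*$, put
\[
\tau_a(v,t)=(v+a,t),\qquad s_q(v,t)=(v,t+q(v)),\qquad m_h(v,t)=(v,h(v)t).
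\]
Let $A$ be the group of all $\tau_a$, and $E$ the group of all $s_q$. Every Cayley structure is preserved by $A$ and by $s_1$.

\begin{lemma}\label{cut}
There are subgroups $W\le V$ and $D\le\F_p^*$ such that
\begin{enumerate}
\item[(a)] $s_q\in G$ if and only if $q$ is constant on the cosets of $W$;
\item[(b)] $m_h\in G$ if and only if $h$ is constant on the cosets of $W$ and takes its values in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector space $Q=\{q:s_q\in G\}$ and the multiplicative group $M=\{h:m_h\in G\}$ are invariant under translation of the argument. Also $M\subseteq Q$, since $m_hs_1m_h^{-1}=s_h$. As $p$ is odd, the eight characters $V\to\{\pm1\}\subseteq\F_p$ form a basis of $\F_p^V$ and span pairwise nonisomorphic $V$-submodules. So $Q$ is spanned by the characters it contains. Let $W$ be the intersection of their kernels, and let $D=\{h(0):h\in M\}$. Both ``only if'' statements follow.

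Suppose that $k\in G$ fixes each column setwise. For $L\subseteq V$, let $k_L$ act as $k$ on $L\times\F_p$ and as the identity elsewhere. We claim that $k_L\in G$ when $L$ is the kernel of a character $\chi\in Q$. Since $(1\pm\chi)/2\in Q$, the group $G$ can shift the last coordinate on $L\times\F_p$ and on its complement independently. If a triple $\x$ has at most one entry in $L\times\F_p$, then such a shift takes $\x$ to $k_L\x$. Otherwise $\x$ has at most one entry outside $L\times\F_p$, and such a shift takes $k\x$ to $k_L\x$. In both cases $k_L\x$ has the color of $\x$, which proves the claim.

Applying the claim repeatedly gives $k_W\in G$. Take $k=s_1$, or $k=m_h$ with $h\in M$. Products of $A$-conjugates of the resulting elements $k_W$ give all the permutations in (a) and (b).
\end{proof}

Let $N=\AGL(1,p)\wr\Sym(V)$ be the group of all permutations of the form
\[
(v,t)\mapsto\bigl(\sigma(v),\ f(v)t+q(v)\bigr).
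\]
Then $E$ is normal in $N$, of index $(p-1)^8\,8!$. For any permutation $\psi$ of $H$:
\begin{equation}\label{inN}
\text{if $s\in E$ has no fixed point and $\psi^{-1}s\psi\in E$, then $\psi\in N$.}
\end{equation}
Indeed, $\psi^{-1}s\psi=s_q$ with $q$ nowhere zero, and the identity $\psi(v,jq(v))=s^j\psi(v,0)$ shows that $\psi$ maps each column affinely onto a column.

\subsection*{Step 1: we may assume that $\phi\in N$}
Let $P=G\cap E$. If $P$ is a Sylow $p$-subgroup of $G$, then a Sylow adjustment gives $\phi^{-1}s_1\phi\in P$, and \eqref{inN} applies. If $\Aut(Y)\cap E$ is a Sylow $p$-subgroup of $\Aut(Y)$, we argue in the same way with $\phi^{-1}$.

Suppose that neither holds. Then $p$ divides $|N_G(P):P|$. By \eqref{inN} we have $N_G(P)\le N$, so $p$ divides $|N:E|$. This forces $p=5$, and the rest of this step concerns only that prime.

The group induced by $N_G(P)$ on the set $V$ of columns contains all translations and a $5$-cycle. Let $F$ be the set of three fixed points of this cycle. For each $a\in F$, the stabilizer of $0$ contains a $5$-cycle with fixed set $F+a$. No $v\ne0$ is fixed by all three of these cycles, since that would give $F+v=F$, whereas $|F|$ is odd. So every orbit of the stabilizer on the seven nonzero vectors has length at least $5$, and there is just one orbit.

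Therefore $N_G(P)$ contains an element $g$ of order $7$. Since $7\nmid|\AGL(1,5)|$, this element permutes seven columns cyclically and fixes the eighth pointwise. Thus it has five $7$-cycles. By Lemma~\ref{cut}(a), exactly $4^{|V:W|}$ elements of $P$ have no fixed point. This number is prime to $7$, so $g$ commutes with one of them, say $s$. Choose $g',s'\in\Aut(Y)$ in the same way.

After a Sylow adjustment in $G$, the elements $g$ and $\phi^{-1}g'\phi$ lie in one Sylow $7$-subgroup $S$ of $\Sym(H)\cong\Sym(40)$. As $|S|=7^5$, such a subgroup is generated by five disjoint $7$-cycles. So $S$ is generated by the cycles of $g$, and also by the cycles of $\phi^{-1}g'\phi$. Hence both $s$ and $\phi^{-1}s'\phi$ lie in
\[
N_{\Sym(H)}(S)=\bigl(\AGL(1,7)\wr\Sym(5)\bigr)\times\Sym(5).
\]
The natural subgroup $\Sym(5)\times\Sym(5)$ has index prime to $5$ and all its orbits have length $5$. So every $5$-subgroup of this normalizer has orbits of length at most $5$.

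After a Sylow adjustment in $G\cap N_{\Sym(H)}(S)$, the elements $s$ and $\phi^{-1}s'\phi$ generate such a $5$-subgroup. Its orbits must be the columns, and on each column it induces the same group of order $5$ as $\langle s\rangle$. Thus $\phi^{-1}s'\phi\in E$, and \eqref{inN} gives $\phi\in N$.

\subsection*{Step 2: a normal form}
After a Sylow adjustment in $G\cap N$, the group $T=\langle A,\phi^{-1}A\phi\rangle$ is a $2$-group, and still $\phi\in N$. Each $T$-orbit is a union of rows and has $2$-power length. The number of rows is odd, so some row is a $T$-orbit. It is then an orbit of $\phi^{-1}A\phi$, so $\phi$ maps it onto a row. Composing $\phi$ on both sides with powers of $s_1$, we may assume that $\phi$ preserves $V\times\{0\}$.

Now $\phi(v,t)=(\sigma(v),f(v)t)$ for some $f\colon V\to\F_p^*$. The action of $T$ on the columns shows that Lemma~\ref{triangular} applies to $\sigma$. Changing coordinates on $V$ and rescaling $t$, we reach
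\begin{equation}\label{form}
\phi(v,t)=\bigl(\sigma(v),f(v)t\bigr),\qquad \sigma(v)=v+\eps v_1v_2e,\qquad f(0)=1,
\end{equation}
where $e=(0,0,1)$.

\subsection*{Step 3: finding the half}
Take $W$ and $D$ from Lemma~\ref{cut}, in the coordinates of \eqref{form}. Since $s_{1/f}=\phi^{-1}s_1\phi\in G$, the function $f$ is constant on the cosets of $W$.

For $a\in V$, let $g_a=(\phi^{-1}\tau_{\sigma(a)}\phi)\,\tau_a\in G$. Substituting \eqref{form} gives
\[
g_a(v,t)=\Bigl(\lambda_av,\ \frac{f(v+a)}{f(\lambda_av)}\,t\Bigr),
\qquad\text{where}\quad \lambda_av=v+\eps(a_1v_2+a_2v_1)e.
\]
In particular, $g_a$ acts on the column $\{0\}\times\F_p$ as multiplication by $f(a)$. Since $\lambda_a\lambda_b=\lambda_{a+b}$ and $\lambda_e=1$, the elements $g_ag_bg_{a+b}^{-1}$ and $g_e$ have the form $m_h$. By Lemma~\ref{cut}(b),
\[
\frac{f(a)f(b)}{f(a+b)}\in D\qquad\text{and}\qquad f(e)\in D.
\]
So $a\mapsto f(a)D$ is a homomorphism from $V$ to the cyclic group $\F_p^*/D$. Its kernel $U=f^{-1}(D)$ therefore has index at most $2$ in $V$, and it contains $e$. Writing $V=\F_2^2\times\F_2$, we have $\{0,b\}\times\F_2\subseteq U$ for some nonzero $b\in\F_2^2$.

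Let $h=1/f$ on $U$ and $h=1$ elsewhere. Then $h$ takes its values in $D$ and, like $f$, is constant on the cosets of $W$. By Lemma~\ref{cut}(b), $\phi m_h$ is an isomorphism $X\to Y$. Choose $c\in\F_2^2\setminus\{0,b\}$, and let $\ell$ be the linear function that agrees with $\eps u_1u_2$ at $b$ and $c$. Then $\phi m_h$ agrees with the group automorphism
\[
(u,z,t)\mapsto\bigl(u,\ z+\ell(u),\ t\bigr)
\]
on $\{0,b\}\times\F_2\times\F_p$ and at $(c,0,0)$. By Lemma~\ref{half}, this automorphism is an isomorphism $X\to Y$. The proof of Theorem~\ref{main} is complete.\qed

\section{A complement: two odd factors}\label{sharp}

Step 3 used the fact that $\Aut(\Z_p)$ is cyclic. Without this, the map \eqref{form} yields counterexamples.

\begin{proposition}
If $m,n>1$ are odd, then $\Z_2^3\times\Z_m\times\Z_n$ is not a ternary CI-group, even for uncolored structures.
\end{proposition}

\begin{proof}
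Let $C=\Z_m\times\Z_n$, $c=(1,1)\in C$ and $H=\F_2^2\times\F_2\times C$. For $d,w\in\F_2^2$ put
\[
\rho_w(t_1,t_2)=\bigl((-1)^{w_1}t_1,(-1)^{w_2}t_2\bigr),\qquad \omega(d,w)=d_1w_2+d_2w_1.
\]
For $\eps\in\F_2$, let $X_\eps$ consist of the triples
\[
\bigl(x,\ x+(0,0,\rho_wc),\ x+(d,\ \omega(d,w)+\eps d_1d_2,\ t)\bigr)
\qquad(x\in H,\ d,w\in\F_2^2,\ t\in C).
\]
Let $\phi(u,z,t)=(u,z+u_1u_2,\rho_ut)$. If $x$ has first coordinate $u$, then $\phi$ takes a triple of $X_0$ with parameters $x,d,w$ to a triple of $X_1$ with parameters $\phi(x),d,w+u$. As $|X_0|=|X_1|$, it is an isomorphism.

Suppose that $(\beta,\delta)\in\Aut(\Z_2^3)\times\Aut(C)=\Aut(H)$ maps $X_0$ onto $X_1$. Apply it to the triples $(0,(0,0,c),(d,0,0))\in X_0$. We find that $\delta c=\rho_wc$ for a unique $w$, and that $\beta$ maps $\F_2^2\times\{0\}$ onto the graph of $d\mapsto\omega(d,w)+d_1d_2$. This graph is not a subgroup, a contradiction.
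\end{proof}

For example, this removes $\Z_2^3\times\Z_{65}$ from the list of candidates at the end of \cite{DS}.

\end{document}
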